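\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fix}{\mathfrak{F}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A short proof for the Brownian CRT as a fixed point]{A short proof of the fixed point characterization of the Brownian continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albenque and Goldschmidt showed that, up to scale, the Brownian continuum random tree is the only continuum random tree whose law is preserved when three randomly rescaled copies are glued together at random points, and that this fixed point is attractive. We deduce both theorems, with no additional hypotheses, from one truncation and one variance bound.
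\end{abstract}
\maketitle

\section*{Introduction}
\noindent Aldous' Brownian continuum random tree (BCRT) \cite{AldousI,AldousIII} describes the large-scale geometry of uniform labelled trees, of conditioned critical Galton--Watson trees with finite variance, and of many other combinatorial structures. Like several of these discrete models, it is built out of smaller copies of itself: Aldous \cite{AldousRec} proved that its law is fixed by an operator $\fix$ which rescales three independent trees and joins them at a point.

Equations of the form $M=\fix(M)$ are known as recursive distributional equations. For real random variables, a standard way to show that the solution is unique is the contraction method \cite{Rosler}: one couples two solutions and checks that the operator brings them closer together. For the BCRT, uniqueness and attractiveness were established by Albenque and Goldschmidt \cite{AG}, along a different route. They first identify the distance between two random points by means of Durrett and Liggett's classification of the fixed points of the smoothing transform \cite{DL}. They then handle $m$ points by unfolding the recursion, recording where each gluing point lies, and showing by induction on $m$ that every branch-point between the $m$ points is eventually a gluing point.

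In this note we show that both steps can be dispensed with. On the array of distances between random points, $\fix$ acts by a random \emph{linear} map with non-negative coefficients. A path between two points visits at most two of the three pieces, and so this map shrinks the variance of a centred array, in all entries at once. We apply this to the difference between a Brownian array and a truncation of the unknown one. As the coefficients are non-negative, the truncation error keeps its sign, and this is what lets us work without any moment assumption. We use no result on the smoothing transform and never look at the shape of a reduced tree. Besides standard facts recalled below, the only input is Aldous' theorem that the BCRT is a fixed point, which is also the starting point of \cite{AG}.

Section~\ref{sec:overview} collects definitions and states the two theorems. Uniqueness is proved in Section~\ref{sec:unique} and attractiveness in Section~\ref{sec:conv}. In Section~\ref{sec:remarks} we discuss related work and the speed of convergence.

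\section{Overview of the BCRT and its fixed point equation}\label{sec:overview}
\noindent An \emph{$\R$-tree} is a compact metric space $(T,d)$ in which any two points $x,y$ are joined by a unique arc $\llbracket x,y\rrbracket$, this arc being isometric to an interval. A \emph{leaf} is a point whose removal leaves a connected set. A \emph{measured} $\R$-tree $(T,d,\mu)$ carries, in addition, a Borel probability measure. We consider compact measured metric spaces up to measure-preserving isometry, with the Borel $\sigma$-field of the Gromov--Hausdorff--Prokhorov (GHP) topology \cite{ADH}.

\begin{defn}\label{def:ct}
A measured $\R$-tree $(T,d,\mu)$ is a \emph{continuum tree} if $\mu$ has no atoms, is carried by the leaves, and gives positive mass to each component of $T\setminus\{v\}$ whenever this set is disconnected.
\end{defn}

\subsection{The BCRT via a Brownian excursion}
Given a standard Brownian excursion $e$, equip $[0,1]$ with Lebesgue measure and with the pseudo-metric
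\[
(s,t)\mapsto 2e(s)+2e(t)-4\min_{s\wedge t\le u\le s\vee t}e(u).
\]
Identifying points at distance zero yields the BCRT \cite{AldousIII,LeGall}, whose law we denote by $\M$. Since the quotient map is continuous, the BCRT is connected and its measure has full support.

\subsection{The BCRT via its distance array}
Let $M$ be a law on measured $\R$-trees and let $(T,d,\mu)\sim M$. Given the tree, let $V_1,V_2,\ldots$ be i.i.d.\ with law $\mu$. Any random array distributed as
\[
D=(D(i,j))_{i,j\ge1},\qquad D(i,j)=d(V_i,V_j),
\]
is called a \emph{distance array of $M$}. Its diagonal vanishes and its other entries all have the same law. We write $B$ for a distance array of $\M$. The variable $B(1,2)$ has density $xe^{-x^2/2}$ on $(0,\infty)$ \cite{AldousIII}; in particular it is positive and square-integrable, with mean
\[
b:=\sqrt{\pi/2}.
\]

We need two general facts about distance arrays. The first is a form of Gromov's reconstruction theorem \cite{Gromov}.

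\begin{lem}\label{lem:recon}
The law of $D$ determines the law of $(\supp\mu,d,\mu)$.
\end{lem}

\begin{proof}
The space $\{V_1,\ldots,V_m\}$, with the metric $d$ and the empirical measure, is a measurable function of $D$. Almost surely, the $V_i$ form a dense subset of the compact set $\supp\mu$ and their empirical measures converge weakly to $\mu$. So these finite spaces converge to $(\supp\mu,d,\mu)$ in the GHP sense.
\end{proof}

The second, needed only in Section~\ref{sec:conv}, is the usual description of the Gromov--Prokhorov topology. We say that a sequence of random arrays \emph{converges in distribution} if its restrictions to $\{1,\ldots,m\}^2$ do so for every $m$.

\begin{thm}[{\cite[Theorem 5]{GPW}, \cite[Corollary 2.8]{Lohr}}]\label{th:GP}
Laws $M_n$ converge weakly to a law $M$ for the Gromov--Prokhorov topology if and only if their distance arrays converge in distribution to that of $M$.
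\end{thm}

\subsection{The BCRT via gluing}
Let $\Delta=(\Delta_1,\Delta_2,\Delta_3)$ have the Dirichlet distribution with parameters $(1/2,1/2,1/2)$, so that the $\Delta_k$ are positive and sum to $1$. Given a law $M$ on measured $\R$-trees, take three trees $(T_k,d_k,\mu_k)$ with law $M$, independent of each other and of $\Delta$, and sample a point $X_k$ from each $\mu_k$, independently. Merge $X_1,X_2,X_3$ into a single point. The resulting tree is given the measure $\mu=\sum_k\Delta_k\mu_k$ and, for $x\in T_k$ and $y\in T_l$, the metric
\begin{equation}\label{eq:metric}
d(x,y)=\begin{cases}
\sqrt{\Delta_k}\,d_k(x,y)&\text{if }k=l,\\
\sqrt{\Delta_k}\,d_k(x,X_k)+\sqrt{\Delta_l}\,d_l(X_l,y)&\text{if }k\ne l.
\end{cases}
\end{equation}
Its law is denoted by $\fix(M)$.

\begin{thm}[{Aldous \cite[Theorem 2]{AldousRec}}]\label{th:aldous}
$\fix(\M)=\M$.
\end{thm}

We will prove the following two results, which are the main theorems of \cite{AG}.

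\begin{thm}\label{th:unique}
Let $M$ be a law on continuum trees with $\fix(M)=M$, and let $(T,d,\mu)\sim M$. Then $(T,\alpha d,\mu)\sim\M$ for some constant $\alpha>0$.
\end{thm}

\begin{thm}\label{th:conv}
Let $M$ be a law on continuum trees whose distance array satisfies $\E{D(1,2)}=\sqrt{\pi/2}$. Then $\fix^nM\to\M$ weakly for the Gromov--Prokhorov topology, as $n\to\infty$.
\end{thm}

\section{Uniqueness: proof of Theorem~\ref{th:unique}}\label{sec:unique}
\noindent Until Subsection~\ref{sub:ident}, $M$ is an arbitrary law on measured $\R$-trees and $D$ is a distance array of $M$. Operations on arrays, and inequalities between them, are meant entrywise.

\subsection{Gluing is linear}
Given $\Delta$, let $I=(I_1,I_2,\ldots)$ be i.i.d.\ with $\Prob{I_i=k\mid\Delta}=\Delta_k$, and put
\[
\pi_k(i)=\begin{cases}i+1&\text{if }I_i=k,\\ 1&\text{otherwise.}\end{cases}
\]
Here $I_i$ will be the piece containing the $i$th random point, and the index $1$ is reserved for the gluing point. For three real arrays $A^1,A^2,A^3$, always taken independent of $(\Delta,I)$, define
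\begin{equation}\label{eq:G}
G(A^1,A^2,A^3)(i,j)=\sum_{k=1}^3\sqrt{\Delta_k}\,A^k\bigl(\pi_k(i),\pi_k(j)\bigr).
\end{equation}
The random map $G$ is linear and preserves inequalities. Observe also that
\begin{equation}\label{eq:offdiag}
\text{for $i\ne j$,}\qquad \pi_k(i)\ne\pi_k(j)\iff k\in\{I_i,I_j\}.
\end{equation}

\begin{lem}\label{lem:glue}
If $D^1,D^2,D^3$ are independent distance arrays of $M$, then $G(D^1,D^2,D^3)$ is a distance array of $\fix(M)$.
\end{lem}

\begin{proof}
Write $D^k(i,j)=d_k(V^k_i,V^k_j)$ with $V^k_1,V^k_2,\ldots$ sampled from $\mu_k$, and glue the three trees at the points $X_k=V^k_1$. Given the trees, $\Delta$ and the $X_k$, the points $U_i=V^{I_i}_{i+1}$, $i\ge1$, are i.i.d.\ with law $\sum_k\Delta_k\mu_k$. In both cases of \eqref{eq:metric}, we have $d(U_i,U_j)=G(D^1,D^2,D^3)(i,j)$.
\end{proof}

\subsection{A one-sided coupling}
Set
\[
q=\mathbb{E}\Bigl[\sum_{k\in\{I_1,I_2\}}\Delta_k\Bigr].
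\]
The sum always omits at least one of the three masses, so $q<1$. Define also
\[
c=\frac{\E{D(1,2)}}{b}\in[0,\infty],\qquad a_K=\frac{\E{D(1,2)\wedge K}}{b}\quad(0<K<\infty),
\]
so that $a_K\uparrow c$ as $K\to\infty$. Both theorems rest on the following estimate.

\begin{prop}\label{prop:key}
For each $K$ there is a constant $\sigma_K<\infty$ with the following property. For every $n\ge0$, one can couple a distance array $D_n$ of $\fix^nM$ with a distance array $B_n$ of $\M$ in such a way that
\[
\E{\bigl(a_KB_n(i,j)-D_n(i,j)\bigr)^+}\le\sigma_K\,q^{n/2}\qquad\text{for all }i,j.
\]
\end{prop}

\begin{proof}
We construct, by induction on $n$, a triple of arrays $(D_n,B_n,Z_n)$ such that
\begin{enumerate}
\item[(i)] $D_n$ and $B_n$ are distance arrays of $\fix^nM$ and $\M$ respectively;
\item[(ii)] $a_KB_n-D_n\le Z_n$;
\item[(iii)] $Z_n(i,i)=0$, $\E{Z_n(i,j)}=0$ and $\E{Z_n(i,j)^2}\le\sigma_K^2q^n$ for all $i,j$.
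\end{enumerate}
The proposition then follows from the Cauchy--Schwarz inequality.

For $n=0$, take $D_0$ and $B_0$ independent, and let
\[
Z_0=a_KB_0-(D_0\wedge K),\qquad \sigma_K^2=\E{Z_0(1,2)^2}<\infty.
\]
The entries of $Z_0$ are centred by the choice of $a_K$, and (i)--(iii) hold.

Given the $n$th triple, take three independent copies $(D^k,B^k,Z^k)$ of it. Using the same $(\Delta,I)$ each time, set
\[
D_{n+1}=G(D^1,D^2,D^3),\quad B_{n+1}=G(B^1,B^2,B^3),\quad Z_{n+1}=G(Z^1,Z^2,Z^3).
\]
Property (i) follows from Lemma~\ref{lem:glue} and Theorem~\ref{th:aldous}. Property (ii) holds because $G$ is linear and preserves inequalities. The diagonal of $Z_{n+1}$ vanishes by \eqref{eq:G}. Finally, let $i\ne j$. Conditionally on $(\Delta,I)$, the entry $Z_{n+1}(i,j)$ is a sum of three independent centred terms, and by \eqref{eq:offdiag} the $k$th term is zero unless $k\in\{I_i,I_j\}$. Hence $Z_{n+1}(i,j)$ is centred and
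\[
\E{Z_{n+1}(i,j)^2}\le\sigma_K^2q^n\;\mathbb{E}\Bigl[\sum_{k\in\{I_i,I_j\}}\Delta_k\Bigr]=\sigma_K^2q^{n+1}.\qedhere
\]
\end{proof}

When the means agree, a one-sided bound is as good as a two-sided one.

\begin{cor}\label{cor:conv}
Suppose that $c<\infty$ and that $\E{D_n(1,2)}=cb$ for every $n$. Then the distance arrays of $\fix^nM$ converge in distribution to $cB$.
\end{cor}

\begin{proof}
Fix $K$ and use the coupling above. Each entry of $cB_n-D_n$ is centred, so
\[
\E{|cB_n(i,j)-D_n(i,j)|}=2\,\E{\bigl(cB_n(i,j)-D_n(i,j)\bigr)^+}\le2(c-a_K)b+2\sigma_Kq^{n/2}.
\]
Thus, if $f$ is a bounded function of the entries with $i,j\le m$ which is $1$-Lipschitz for the $\ell^1$ norm, then
\[
\limsup_{n\to\infty}\bigl|\E{f(D_n)}-\E{f(cB)}\bigr|\le2m^2(c-a_K)b.
\]
The left-hand side does not depend on $K$, and we let $K\to\infty$.
\end{proof}

\subsection{Identifying the fixed point}\label{sub:ident}
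Now let $M$ be a law on continuum trees with $\fix(M)=M$, so that every $D_n$ has the law of $D$. Since $\mu$ has no atoms, $c>0$.

We claim that $c<\infty$. For $x>0$, Proposition~\ref{prop:key} and Markov's inequality give
\begin{align*}
\Prob{D(1,2)\le x}&\le\Prob{a_KB_n(1,2)\le x+1}+\Prob{a_KB_n(1,2)-D_n(1,2)>1}\\
&\le\Prob{a_KB(1,2)\le x+1}+\sigma_Kq^{n/2}.
\end{align*}
Let $n\to\infty$ and then $K\to\infty$. If $c$ were infinite then, as $B(1,2)>0$ almost surely, we would obtain $\Prob{D(1,2)\le x}=0$ for every $x$, which is absurd.

Corollary~\ref{cor:conv} therefore applies, and shows that $D$ has the law of $cB$. Put $\alpha=1/c$ and $S=\supp\mu$. By Lemma~\ref{lem:recon}, $(S,\alpha d,\mu)\sim\M$. In particular, $S$ is almost surely connected.

It remains to check that $S=T$. Suppose that $x\in T\setminus S$, and take $y\in S$. Since $S$ is closed, there is an interior point $v$ of $\llbracket x,y\rrbracket$ which is not in $S$. Then $x$ and $y$ lie in different components of $T\setminus\{v\}$, and the connected set $S$ is contained in that of $y$. The component of $x$ thus has mass zero, contrary to Definition~\ref{def:ct}. This proves Theorem~\ref{th:unique}. \hfill$\Box$

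\section{Attractiveness: proof of Theorem~\ref{th:conv}}\label{sec:conv}
\noindent Here $c=1$. By Corollary~\ref{cor:conv} and Theorem~\ref{th:GP}, it suffices to show that $\fix$ preserves the mean distance between two random points. By Lemma~\ref{lem:glue}, \eqref{eq:G} and \eqref{eq:offdiag},
\[
\E{D_{n+1}(1,2)}=\lambda\,\E{D_n(1,2)},\qquad\text{where }\lambda=\mathbb{E}\Bigl[\sum_{k\in\{I_1,I_2\}}\sqrt{\Delta_k}\Bigr].
\]
The constant $\lambda$ does not depend on $M$. Taking $M=\M$ gives $b=\lambda b$, so $\lambda=1$. \hfill$\Box$

\section{Concluding remarks}\label{sec:remarks}
\subsection{Related work}
The theorems are due to Albenque and Goldschmidt \cite{AG}, and so is the idea of building the unknown tree and a BCRT from the same scaling factors and labels. The observation that a weighted sum of independent centred variables contracts in $L^2$ is the basis of R\"osler's fixed point theorem \cite{Rosler}. Truncation is the classical way to pass from two moments to one in a law of large numbers, and monotone comparison is already used for the smoothing transform in \cite{DL}, at the level of Laplace transforms. The contribution of this note is to apply these devices to the whole distance array. One estimate then replaces both the results of \cite{DL} and the analysis of branch-points.

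Several authors have extended the scope of \cite{AG}. Broutin and Sulzbach \cite{BS} treat general decompositions into finitely many pieces, again appealing to \cite{DL} for the height of a random point, and Iziquel \cite{Iziquel} allows decompositions containing loops. Distance matrices, which go back to \cite{Gromov,GPW}, appear in these works as well. Rembart and Winkel \cite{RW} use a Wasserstein contraction for a different operation, in which trees are grafted along a segment. Chee, Rembart and Winkel \cite{CRW} build on this to characterize the stable trees under a moment condition on the height. We do not claim to recover these more general results.

\subsection{Speed of convergence}
The value of $q$ was never needed, but it is easily found. We have $\Prob{k\in\{I_1,I_2\}\mid\Delta}=2\Delta_k-\Delta_k^2$ and $\E{\Delta_k^r}=1/(2r+1)$, so that $q=3(2/5-1/7)=27/35$. If, in Theorem~\ref{th:conv}, $D(1,2)$ also has finite variance, then the proof of Proposition~\ref{prop:key} works with $K=\infty$ and $a_K=1$, and (ii) is an equality. This gives couplings for which
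\[
\sup_{i,j}\E{\bigl(D_n(i,j)-B_n(i,j)\bigr)^2}\le\Bigl(\frac{27}{35}\Bigr)^n\,\E{\bigl(D_0(1,2)-B_0(1,2)\bigr)^2}.
\]
Such bounds concern typical points only, and do not by themselves give convergence in the GHP topology; for that question, see \cite{BS}.

\end{document}
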